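\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Fundamental groups of regular fibers]{Fundamental groups of regular fibers in manifolds with sectional curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $M_i$ be closed Riemannian $n$-manifolds with $\sec\ge -1$ which converge to a compact Alexandrov space $X$ of positive dimension. Near a regular point of $X$ the manifold $M_i$ is a fiber bundle. Its fiber $F_i$ is called the regular fiber. The Margulis Lemma \cite{FY,KPT,KW} says that $\pi_1(F_i)$ has a nilpotent subgroup of bounded index. It does not say which elements of $\pi_1(F_i)$ can become trivial in $M_i$. We answer this question for all limits without boundary, whatever their singularities.

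\begin{mainthm}[Central Kernel Theorem]\label{main}
If $X$ has no boundary, then for all large $i$ the kernel of
\[\pi_1(F_i)\longrightarrow\pi_1(M_i)\]
lies in the center of $\pi_1(F_i)$, and the image is a normal subgroup.
\end{mainthm}

For general $X$ we show that a loop in $F_i$ is central if it can be contracted away from $\partial X$ (Theorem~\ref{interior}).

For a fiber bundle the conclusion is a standard property of the homotopy sequence. It was therefore known when $X$ is smooth, by Yamaguchi \cite{Yam}, and when $X$ has no proper extremal subsets, by Perelman \cite{Per}; see also Fujioka \cite{Fuj}. Singular fibers have been described in dimensions three and four \cite{SY,Yam4}. For general $X$ no fibration is available, and the theorem is not a formal consequence of comparison geometry: it fails when the $M_i$ are Alexandrov spaces. It also fails when $X$ has boundary. Examples are given at the end.

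\begin{maincor}\label{abelian}
Suppose $\partial X=\emptyset$ and $i$ is large. If $M_i$ is simply connected, then $\pi_1(F_i)$ is abelian. If $\pi_1(M_i)$ is finite, then the center of $\pi_1(F_i)$ has finite index.
\end{maincor}

Under a two-sided curvature bound this follows from Rong's theorem \cite{Ro} that manifolds with finite fundamental group collapse along tori.

The motivation for Theorem~\ref{main} comes from the torsion of the Margulis group. Kapovitch and Wilking \cite{KW} asked whether it is abelian up to bounded index. For Ricci curvature Bru\`e, Naber and Semola \cite{BNS} showed that it is not. For sectional curvature there are two conjectures. Fukaya and Yamaguchi \cite{FY} conjectured that the fundamental group of a nonnegatively curved manifold has an abelian subgroup of index at most $C(n)$. Kapovitch, Petrunin and Tuschmann \cite{KPT} conjectured that in almost nonnegative curvature there is a nilpotent subgroup of index at most $C(n)$ with central torsion. Known cases assume a noncollapsed universal cover \cite{MRW}, a tower of fiber bundles \cite{KPT2}, or symmetry \cite{Wie}. We obtain a case in which the manifolds are restricted only near a single point.

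\begin{maincor}\label{torsion}
Suppose $\partial X=\emptyset$ and $\pi_1(F_i)$ is torsion free. The latter holds, for instance, if the curvature of $M_i$ is uniformly bounded above on one ball of fixed radius. Let $\Gamma_i\lhd\pi_1(M_i)$ be the image of $\pi_1(F_i)$. For large $i$ the following holds.
\begin{enumerate}
\item[a)] $\Gamma_i$ has a nilpotent subgroup of index at most $C(n)$ whose torsion lies in its center.
\item[b)] If $\pi_1(M_i)$ is finite, then $\Gamma_i$ is abelian and its index is bounded independently of $i$.
\end{enumerate}
\end{maincor}

This falls short of the two conjectures, which we do not prove. The missing cases are described in the final remarks.

The main work lies in the following result on singularities of codimension two. Such singularities can be extremal, and nothing is assumed about the fibers.

\begin{mainthm}[Injectivity Theorem]\label{inj}
Suppose complete $n$-manifolds $(M_i,p_i)$ with $\sec\ge-1/i$ converge to $(\R^k\times C,o)$, where $C$ is the cone over a circle and $o$ is the vertex. Then for a regular fiber $F_i\subset B_1(p_i)$ and large $i$ the map $\pi_1(F_i)\to\pi_1(B_1(p_i))$ is injective.
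\end{mainthm}

As in \cite{FY,KW}, the proof is a reverse induction on the dimension of the limit. It uses the rescaling method of Shioya and Yamaguchi \cite{SY,Yam4}, convex sets and retractions in the manner of Cheeger--Gromoll \cite{CG} and Sharafutdinov \cite{Sh}, and Kapovitch's partially concave functions \cite{Kap}. The new point is an unknottedness argument, which produces a central meridian around a singular convex set.

\section*{Organization of the Paper}

Section~\ref{sec:pre} sets up loops and coverings over a limit space and lists the results we quote. Section~\ref{sec:remove} reduces the problem of extending a covering to singular points of codimension two. Section~\ref{sec:rough} explains the idea behind the Injectivity Theorem, and Section~\ref{sec:inj} contains its proof. Theorem~\ref{main} and its corollaries are deduced in Section~\ref{sec:main}.

\section{Prerequisites}\label{sec:pre}

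\subsection{Loops and coverings over the limit}
We fix a nonprincipal ultrafilter on $\mathbb N$. Limits are taken along it, and statements about $M_i$ are meant for almost all $i$. This suffices, because every infinite set of indices belongs to some such ultrafilter. We often use the \emph{diagonal principle}: if each of countably many statements holds for almost all $i$, then the first $j(i)$ of them hold at $i$, provided $j(i)\to\infty$ slowly enough.

We consider pointed $n$-manifolds $M_i$ with $\sec\ge-1$ in which closed balls of radius $R_i\to\infty$ around the base point are compact. Let $X$ be the limit, $m=\dim X$, and let $U\subset X$ be open. A \emph{point, path, loop or homotopy over $U$} is a sequence of such objects in $M_i$ whose images converge to a compact subset of $U$. Lengths need not be bounded. If $U$ is connected, any two points over $U$ are joined by a path over $U$. We write $\pi(U)$ for the group of based loops over $U$ modulo homotopy over $U$.

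A \emph{covering over $U$} is a sequence of coverings of open sets $V_i\subset M_i$ such that every point over $U$ lies in $V_i$. We allow $V_i$ to be shrunk subject to this condition. Sections and isomorphisms are understood in the same way. By the diagonal principle, coverings and sections can be glued along open covers of $U$. For connected open sets $U'\subset U$ we have:
\begin{enumerate}
\item[(C1)] A point in a fiber of a covering over $U$ lies on a section if and only if $\pi(U)$ fixes it.
\item[(C2)] If $\pi(U')\to\pi(U)$ is onto, a covering over $U'$ extends over $U$ if and only if the kernel acts trivially on its fibers.
\item[(C3)] If, for every covering over $U$, each section over $U'$ extends over $U$, then $\pi(U')\to\pi(U)$ is onto.
\end{enumerate}
These are the usual facts about coverings, applied to connected sets $V_i'\subset V_i$ which exhaust $U'$ and $U$ slowly. For (C2), note that the diagonal principle makes surjectivity uniform: all loops over a given compact set can be deformed, within one compact subset of $U$, into one compact subset of $U'$. For (C3), use the covering defined by the image of $\pi_1(V_i')$ in $\pi_1(V_i)$.

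\subsection{Blow ups}
Let $x_i$ be a point over $x\in X$ and let $\lambda_j\to0$. If $j(i)\to\infty$ slowly, then $(\lambda_{j(i)}^{-1}M_i,x_i)$ converges to $T=T_xX$, and its lower curvature bound tends to $0$. We call this sequence a \emph{blow up at $x$}. Loops or homotopies given for every $j$ over $B_{K\lambda_j}(x)$ yield loops or homotopies over $T$. Coverings and sections defined off a closed set $\Lambda$ yield coverings and sections off the limit of $\lambda_j^{-1}\Lambda$. We always choose $j(i)$ so slowly that the properties assumed for each $j$ are retained.

The next lemma is a form of the standard dimension reduction.

\begin{lem}\label{baire}
Let $\Lambda\ne\emptyset$ be a locally closed subset of an Alexandrov space $X$. There is $x\in\Lambda$ at which all blow up limits of $\Lambda$ lie in the maximal Euclidean factor $\R^l\times\{o\}$ of $T_xX$.
\end{lem}
\begin{proof}
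The density $\theta(x)=\vol\Sigma_x$ is lower semicontinuous, also under noncollapsed convergence. By Baire's theorem $\theta|_\Lambda$ is continuous at some $x$. If $v\in T_xX$ is a limit of points of $\Lambda$, then $\theta(v)\le\theta(x)=\theta(o)$. The equality case of the Bishop--Gromov inequality shows that $T_xX$ is also a cone with vertex $v$. Hence $v$ lies on a line through $o$.
\end{proof}

\subsection{Alexandrov geometry}
We refer to \cite{BGP,Pet} for background and use the following results.
\begin{enumerate}
\item[(A1)] The regular points of $X$ form a dense convex set \cite{BGP,Pet0}. A closed set of Hausdorff dimension at most $m-2$ does not disconnect any connected open set.
\item[(A2)] Semiconcave functions built from distance functions lift to $M_i$, and gradient flows of the lifts converge to the gradient flow in $X$ \cite{Pet}. The lifts can be smoothed with arbitrarily small loss in the Lipschitz constant and in an upper bound for the Hessian, or for its trace on all planes of a given dimension \cite{Wu}.
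\item[(A3)] Suppose the curvature bound tends to $0$ and $X=\R^l\times X_0$. Smoothing distance functions from far away points gives functions $b_1^\pm,\dots,b_l^\pm$ on $M_i$ which converge to $\pm$ the Euclidean coordinates. Over compact sets $\Hess b_j^\pm\le o(1)$, the $\nabla b_j^+$ are orthonormal up to $o(1)$, and $\nabla b_j^++\nabla b_j^-\to0$.
\item[(A4)] Let $X$ be compact and let $E$ be the union of its proper extremal subsets. Then $E$ is closed, contains $\partial X$, and consists of singular points. Its tangent cones are extremal. The gradient of the distance from $E$ is bounded away from $0$ near $E$ \cite{PP,Pet}.
\item[(A5)] (Perelman \cite{Per}; see \cite[Section 3]{Fuj}.) For $x\in X\setminus E$ and $R>0$ there is $\rho>0$ with the following property. Each regular fiber $F_i$ over a point of $B_\rho(x)$ lies in a domain $U_i$ with $B_\rho(x_i)\subset U_i\subset B_R(x_i)$ such that $F_i\subset U_i$ is a weak homotopy equivalence.
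\item[(A6)] (Yamaguchi \cite{Yam}.) Over relatively compact parts of an open set on which $X$ is a smooth Riemannian manifold, $M_i$ is a fiber bundle whose fibers are, up to homotopy, the regular fibers.
\end{enumerate}

We write $|xy|$ for distances. The Busemann function of a ray $\gamma$ is $\lim_{t\to\infty}(|\gamma(t)\,\cdot\,|-t)$, so it is concave in nonnegative curvature.

\section{Removing singular sets}\label{sec:remove}

We begin with a variant of Kapovitch's handle decomposition of small balls \cite[Theorem 6.1]{Kap}. Here we use in an essential way that the $M_i$ are manifolds.

\begin{lem}\label{axis}
Suppose the curvature bound tends to $0$ and the limit is a cone $T=\R^l\times T_0$ with $c=\dim T_0\ge2$. Put $L=\R^l\times\{o\}$. Then $\pi(T\setminus L)\to\pi(T)$ is onto. If $c\ge3$, it is an isomorphism.
\end{lem}
\begin{proof}
We recall the function used in \cite{Kap}. Cover the unit sphere of $T$ by finitely many balls of angular radius $\pi/16$. Choose a maximal $\delta$-separated set $Q_\alpha$ in each of them, and put
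\[h=\min_\alpha\frac1{\#Q_\alpha}\sum_{a\in Q_\alpha}\psi(|a\,\cdot\,|),\qquad \psi(1)=0,\quad\psi'(1)=1,\quad\psi''=-\delta^{-3}.\]
On a small ball $B_r(o)$ this function has a strict maximum at $o$. We have $\#Q_\alpha\ge\mathrm{const}\cdot\delta^{1-m}$. At a point over $B_r(o)$ the directions to the lifted points of $Q_\alpha$ are $\delta/2$-separated. Only $O(\delta^{2-m})$ of them can lie within $\delta/10$ of a given $(m-1)$-dimensional subspace. So for small $\delta$, (A2) gives smooth uniformly Lipschitz lifts $h_i$ whose Hessian has trace at most $-1$ on every $(n-m+1)$-plane. In particular $\Hess h_i\le-1/n$ on some $m$-plane at each point.

Choose $t<0$ such that $\{h\ge t\}$ is compact in $B_r(o)$. Choose $a>0$ such that $h>t$ on $[-3a,3a]^l\times\{o\}$. Consider the manifold with corners $H_i=\{b_j^\pm\le2a\text{ for all }j\}$. After a small perturbation, $h_i$ is a Morse function on it and $t$ is a regular value. The homotopy type of the sublevel sets changes only at points where
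\[\nabla h_i+\sum\mu_j\nabla b_j^\pm=0,\qquad\mu_j>0.\]
The sum runs over the at most $l$ constraints which are active at the point. The dimension of the attached cell is the index of $\Hess(h_i+\sum\mu_jb_j^\pm)$ on the stratum. By (A3) the $\mu_j$ are bounded, so this index is at least $m-l=c$. Hence
\[\bigl(H_i\cap\{h_i\ge t\},\ H_i\cap\{h_i=t\}\bigr)\]
is $(c-1)$-connected.

Now take a loop over $T$ based off $L$, or, if $c\ge3$, a disc over $T$ with boundary off $L$. After a fixed rescaling it lies over $B_a(o)$. Move the base point, respectively the boundary, out of $B_r(o)$ by the gradient flow of the distance from $L$, and add the track to the loop or disc. The result lies in $H_i$. By the connectivity just shown it can be pushed out of $\{h_i>t\}$ inside $H_i$, relative to its part outside that set. It then lies over $T\setminus L$.
\end{proof}

We will remove two kinds of closed sets $A$ from an open set $U\subset X$.
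\begin{enumerate}
\item[(i)] $A$ is convex and $\dim A\le m-2$. The \emph{axis} at $x\in A$ is the maximal Euclidean factor of $T_xA$.
\item[(ii)] $A=E$ and $U\subset X\setminus\partial X$. The \emph{axis} at $x\in A$ is the maximal Euclidean factor of $T_xX$.
\end{enumerate}
In both cases the axis splits off $T_xX$, lies in $T_xA$, and has dimension at most $m-2$. We call $x$ \emph{generic} if its axis has dimension $m-2$. By Lemma~\ref{baire}, applied in $A$ or in $X$, every nonempty relatively closed $\Lambda\subset A\cap U$ has a point at which its blow ups lie in the axis. We call this a \emph{flat point} of $\Lambda$.

\begin{lem}\label{onto}
For every covering over $U$, each section over $U\setminus A$ extends uniquely over $U$. If $U$ is connected, then $\pi(U\setminus A)\to\pi(U)$ is onto.
\end{lem}
\begin{proof}
Local extensions are unique. So a section $s$ extends over $U\setminus\Lambda$, where $\Lambda$ is the set of points near which it does not extend. Suppose $\Lambda\ne\emptyset$ and let $x$ be a flat point, with axis $L$. By (C1) and (A1), for each $j$ some loop over $B_{\lambda_j}(x)$ does not fix $s$. We may place its base point anywhere in $B_{\lambda_j}(x)\setminus A$, and we do this so that the base points converge in the blow up to a point off $L$. In the blow up, $s$ is a section over $T_xX\setminus L$ which is not fixed by $\pi(T_xX)$. This contradicts Lemma~\ref{axis}. The second assertion follows from (C3).
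\end{proof}

We say that $A$ has the \emph{escape property} if for each $x\in A$ there is $K$ such that the following holds for all small $\lambda$. Every loop over $B_\lambda(x)\setminus A$ can be deformed over $B_{K\lambda}(x)$ to a loop at distance at least $\lambda$ from $A$, and the distance from $A$ does not decrease along the tracks. By (A4) and (A2), the set $E$ has this property.

\begin{lem}\label{purity}
Suppose $A$ has the escape property. If a covering $\cC$ over $U\setminus A$ extends near every generic point of $A\cap U$, then it extends over $U$.
\end{lem}
\begin{proof}
An isomorphism of coverings is a section of another covering. So by Lemma~\ref{onto} the local extensions of $\cC$ are unique up to unique isomorphism. They glue to a covering over $U\setminus\Lambda$, where $\Lambda$ is the set of points near which $\cC$ does not extend.

Suppose $x$ is a flat point of $\Lambda$. It is not generic, so its axis $L$ has codimension at least three. By (C2) there are loops over $B_{\lambda_j}(x)\setminus A$ which are contractible over $B_{\lambda_j}(x)$ and act nontrivially on $\cC$. Apply the escape property and blow up. We obtain a loop over $T_xX\setminus L$ which is contractible over $T_xX$ and acts nontrivially on $\cC$. By Lemma~\ref{axis} it is contractible over $T_xX\setminus L$, where $\cC$ is defined. This is a contradiction.
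\end{proof}

\section{A rough idea of the proof of the Injectivity Theorem}\label{sec:rough}

Take $k=0$. The boundary of $B_1(p_i)$ fibers over a circle with fiber $F_i$. We must show that a boundary loop which dies in the ball is determined by its winding number around this circle. If the ball were a disc bundle over a submanifold of codimension two, the kernel would be generated by a central meridian and this would be clear. What we must exclude is a knotted core, such as a cuspidal fiber in an elliptic surface.

After rescaling we get a nonnegatively curved limit $Y$ of larger dimension, and the core becomes a convex set $Z\subset Y$. At regular points of $Z$ the induction hypothesis provides a meridian. At a singular point, all nearby loops in $Y\setminus Z$ can be pushed to the set of directions polar to $Z$. Some of these loops have nonzero winding number, and this forces the polar set to be a circle. A circle is usually too small to obstruct the continuation of the meridian. The exception occurs on the boundary of $Z$, where a double cover brings us back to the induction hypothesis.

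\section{The Injectivity Theorem}\label{sec:inj}

\subsection{Maximum sets}\label{maxsets}
Let $Y$ be the limit of a sequence whose curvature bound tends to $0$. Let $\beta$ be an infimum of Busemann functions, each shifted by a constant, and assume $\max\beta=0$. Put $Z=\beta^{-1}(0)$. By (A2), $\beta$ has smooth lifts $\beta_i$ with $\Hess\beta_i\le o(1)$ over compact sets. If $\xi$ is the direction of a minimal geodesic from a point over $y\notin Z$ to a point over $z\in Z$, then
\begin{equation}\label{acute}
\langle\nabla\beta_i,\xi\rangle\ge\frac{|\beta(y)|}{|yz|}-o(1)>0 .
\end{equation}
We need three consequences.

\smallskip\noindent\emph{The backward flow.} The flow of $-\nabla\beta_i$ increases the distance from every point of $Z$. For $x\in Z$ and $R>\lambda$ it deforms any loop over $B_\lambda(x)\setminus Z$ to a loop over points $y$ with
\begin{equation}\label{back}
|xy|=R,\qquad |yz|\ge|xz|-\lambda\quad\text{for all }z\in Z.
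\end{equation}
For $R=4\lambda$ these points have distance at least $\lambda$ from $Z$. Thus $Z$ has the escape property.

\smallskip\noindent\emph{The retraction.} The gradient flow of $\beta$ converges to a $1$-Lipschitz retraction $\sigma\colon Y\to Z$. Let $O\subset Z$ be open. The forward flow, stopped at a level $-\eps$ close to $0$, moves any compact subset of $\sigma^{-1}(O)\setminus Z$ into a given neighborhood of $O$. So a section of a covering over $Y\setminus Z$ which is given near $O$ determines a section over $\sigma^{-1}(O)\setminus Z$.

\smallskip\noindent\emph{Boxes.} Let $x$ be a regular point of the Alexandrov space $Z$, and let $d=\dim Z$. Choose a strainer $a_1^\pm,\dots,a_d^\pm\in Z$ at $x$. Let $g$ be its distance map to $\R^d$, with smooth lifts $g_i$. The restriction of $g$ to $Z$ is a chart near $x$. A \emph{box} is the part $P$ near $x$ of a set $\{g\in\Delta,\ \beta>-\eps\}$, where $\Delta$ is a small open disc near $g(x)$ and $\eps$ is small. The boxes form a neighborhood basis at all points of $Z$ near $x$.

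The differential $dg_i$ maps the directions to the $a_j^\pm$ approximately to $\mp e_j$. A positive combination of these directions therefore lies in $\ker dg_i$, and by \eqref{acute} it increases $\beta_i$. Hence $g_i$ is a submersion over $\bar P$ and $(g_i,\beta_i)$ is a submersion over $\bar P\setminus Z$. By Ehresmann's theorem, the loops and homotopies over $P$ and over $P\setminus Z$ are described by one compact manifold and its boundary,
\[\bigl(\{g_i=v,\ \beta_i\ge-\eps\},\ \{g_i=v,\ \beta_i=-\eps\}\bigr).\]
In particular, an inclusion of boxes induces isomorphisms on $\pi(P)$, on the set of components of $P\setminus Z$, and on the groups $\pi$ of these components.

\subsection{The induction}
Let $T=\R^k\times C$, where $C$ is the cone over a circle, and put $L=\R^k\times\{o\}$. The projection from $T\setminus L$ to the circle can be approximated by continuous maps on $M_i$. So a loop over $T\setminus L$ has a \emph{winding number} $\omega$, which is a sequence of integers.

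\begin{thm}\label{ind}
Suppose the curvature bound of $M_i$ tends to $0$ and $M_i$ converges to $T$. Then $\omega$ is injective on the kernel of $\pi(T\setminus L)\to\pi(T)$.
\end{thm}

This implies Theorem~\ref{inj}. Indeed, loops in $F_i$ have winding number zero. Since $T\setminus L$ is an aspherical flat manifold, (A6) shows that such a loop is contractible over $T\setminus L$ only if it is contractible in $F_i$.

\begin{proof}[Proof of Theorem~\ref{ind}]
We use reverse induction on $m=k+2$. For $m>n$ there is nothing to prove.

\begin{step} Rescaling to a limit of larger dimension.\end{step}

Put $f=(b_1^+,\dots,b_k^+)$ and $S_i=f^{-1}(0)$. Choose finitely many points $a$ on the unit circle of $C$ such that every point of the circle is within angle $\pi/4$ of at least three of them, and lift them to $S_i$. Let $u$ be the sum of the three smallest of the distances $|a\,\cdot\,|$. On $C$ it has a strict local maximum at $o$. So its lift has local maximum points $q_i$ on $S_i$ which converge to $o$ and which maximize on a ball of fixed radius.

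Call $y\in S_i\setminus\{q_i\}$ critical if every direction in $T_yS_i$ makes an angle at most $\pi/2$ with some minimal geodesic of $M_i$ from $y$ to $q_i$. There are no critical points over $C\setminus\{o\}$. Put
\[D_i=S_i\cap\bar B_1(q_i),\qquad G_i=\pi_1(\partial D_i),\qquad W_i=\ker\bigl(G_i\to\pi_1(D_i)\bigr).\]
Horizontal lifts of straight segments under $f$ deform everything into $S_i$. There we can apply the isotopy lemma for distance functions. It follows that elements of $\pi(T\setminus L)$ and of $\pi(T)$ are the same as sequences in $G_i$ and in $\pi_1(D_i)$. We must show that $\omega\colon G_i\to\Z$, which is onto, is injective on $W_i$.

If $D_i$ has no critical points, then $\partial D_i$ is a sphere and we are done. Otherwise let $y_i\in D_i$ be a critical point at maximal distance $s_i$ from $q_i$. Then $s_i\to0$, and $(s_i^{-1}M_i,q_i)$ converges to a nonnegatively curved space $Y=\R^k\times Y_0$. The slices $S_i$ converge to $Y_0$, and $q_i,y_i$ converge to points $q,y$ at distance $1$.

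We claim that $\dim Y_0\ge3$. By (A3), a minimal geodesic from $y_i$ to any of the points $a$ is almost tangent to $S_i$. Since $y_i$ is critical, it makes an angle at most $\pi/2+o(1)$ with some minimal geodesic to $q_i$. Toponogov's theorem gives $|aq_i|\le|ay_i|+o(s_i)$. Since $u(y_i)\le u(q_i)$, equality holds up to $o(s_i)$ for the three points $a$ nearest to $y_i$.

The geodesics from $y_i$ to these three points converge to rays in $Y_0$. By angle comparison the rays have distinct directions. Each of them makes an angle at most $\pi/2$ with some segment $yq$. By the equality above, each makes an angle at least $\pi/2$ with every such segment. So $\Sigma_yY_0$ contains three points at distance exactly $\pi/2$ from a closed set. This is impossible if $\dim\Sigma_yY_0\le1$. Hence
\[m':=\dim Y>m.\]
From now on, objects over $Y$ refer to the rescaled sequence.

\begin{step} The core $Z$.\end{step}

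For $z\in Y_0$ let $Z_z$ be the set of points at which every Busemann function of $Y_0$ is at least as large as at $z$. It is closed and convex and contains no ray, so it is compact. Take a dense sequence $b_j$ among the Busemann functions normalized to vanish at $q$. Let $z$ maximize $\sum2^{-j}b_j$ on $Z_q$. Then all Busemann functions are constant on $Z_z\subset Z_q$. Put
\[\beta=\inf_b\,(b-b(z)),\qquad Z=\R^k\times Z_z.\]
Viewed on $Y$, the function $\beta$ has maximum $0$ and maximum set $Z$, so Section~\ref{maxsets} applies.

The backward flow moves any loop or homotopy over $Y\setminus Z$ arbitrarily far from $Z$. There are no critical points beyond radius $s_i$. Therefore elements of $\pi(Y\setminus Z)$ and of $\pi(Y)$ are again sequences in $G_i$ and in $\pi_1(D_i)$. In particular $\omega$ is defined on $\pi(Y\setminus Z)$, and every sequence of $G_i$-sets defines a covering over $Y\setminus Z$. Let $\cE$ be the infinite cyclic covering defined by $\omega$. Let $\cW$ be the covering defined by the conjugation action on $W_i$.

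At any $x\in Z$, geodesics to three of the points $a$ converge to three distinct rays. Their Busemann functions are constant on $Z$, so they make angles at least $\pi/2$ with $Z$. At a regular point of $Z$ they give three distinct normal directions. Thus $\dim Z\le m'-2$.

\begin{step}\label{short} Short loops have winding number zero.\end{step}

Let $U$ be $Y\setminus Z$, or $T_xY\setminus T_xZ$ for a blow up at $x\in Z$. We claim that $\omega$ vanishes on every loop whose image converges to a point of $U$.

Fix $x\in Z$. Let $c_i$ be a minimal geodesic from a point $x_i$ over $x$ to one of the points $a$, and let $c$ be its limit ray in $Y$. Then $c(t)$ has distance $t$ from $Z$. In the original metric, the time $\tau$ gradient flow of $\frac12|x_i\,\cdot\,|^2$ maps $c_i(t)$ to $c_i(e^\tau t)$. Near $c_i$ it is $\mathrm{const}\cdot e^\tau$-Lipschitz as long as $e^\tau t\le1/2$.

So for small fixed $\eps$, a loop over $B_{\eps t}(c(t))$ is moved to a loop near $c_i(1/2)$, and it stays within $\mathrm{const}\cdot\eps t'$ of $c_i(t')$ on the way. At bounded rescaled radii the track lies over $Y\setminus Z$. At large rescaled radii $|f|\le t'/5$ on the track, so its projection to $S_i$ stays outside $\bar B_{s_i}(q_i)$. Hence $\omega$ does not change. The final loop is small at the original scale and has winding number zero. We conclude that $\omega$ vanishes on loops over $B_{\eps t}(c(t))$, for all $t>0$. This passes to blow ups at $x$, so the claim holds at one point $y_0\in U$.

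Suppose the claim fails at $y\in U$. Then nontrivial deck transformations of $\cE$ move a lift of $y$ by $o(1)$. Isotropy groups in the limit are compact, so suitable nonzero powers converge to the identity near this lift. These powers are nontrivial because the deck group is $\Z$. A local isometry of an Alexandrov space which is the identity on an open set is the identity on every connected domain containing that set. Apply this along a lifted chain of small balls from $y$ to $y_0$. We obtain a loop converging to $y_0$ with $\omega\neq0$, a contradiction.

By the diagonal principle, $\omega$ vanishes on all sufficiently small loops over any compact subset of $U$. Finely triangulated homotopies in $U$ lift approximately to $M_i$. Hence \emph{$\omega$ depends only on the homology class in $U$ of an approximating loop}. In particular, if $U$ is the complement of the axis in $\R^{m'-2}\times C'$ and $\omega\ne0$, then $C'$ is the cone over a circle and $\omega$ is a nonzero multiple of the winding number around that axis.

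\begin{step}\label{wind} We have $\dim Z=m'-2$. For every box $P$, the kernel $K_P$ of $\pi(P\setminus Z)\to\pi(P)$ contains an element with $\omega\ne0$.\end{step}

First, $\omega(W_i)\ne0$. Otherwise the cyclic covering extends over the original cone $T$. Take a base point at distance $1$ from the vertex of $C$. For each integer $j$ there is a loop of length at most $3$ with winding number $j$: go close to the vertex, wind there, and return. Loops with nonzero winding number have length bounded below. So a ball of radius $3$ in the covering contains arbitrarily many uniformly separated points. This contradicts the Bishop--Gromov inequality.

Thus $\cE$ does not extend over $Y$. By Lemma~\ref{purity} it fails to extend near some generic point. Hence $\dim Z=m'-2$, and the generic points are exactly the regular points of $Z$. By (C2) the assertion holds for one box. It holds for all boxes, because the regular set of $Z$ is connected and nested boxes have the same kernel.

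\begin{step}\label{polar} Polar sets are circles.\end{step}

For $x\in Z$ write
\[T_xY=\R^l\times T_0,\qquad T_xZ=\R^l\times Z_0,\]
where $Z_0$ contains no line. Let $N$ be the set of unit vectors in $T_0$ at angle at least $\pi/2$ from all of $Z_0$. The cone $C(N)$ is convex, being an intersection of superlevel sets of Busemann functions. We claim that $N$ is a circle.

By Step~\ref{wind} there are loops over $B_{\lambda_j^2}(x)\setminus Z$ with $\omega\ne0$. Apply the backward flow with $R=\lambda_j$ and blow up. By \eqref{back} the resulting loop converges into the set of unit vectors $v$ with $|vz|\ge|z|$ for all $z\in T_xZ$. This set is $N$. By Step~\ref{short}, some component of $N$ has infinite first homology. An Alexandrov space of curvature at least $1$ and dimension at least $2$ has finite fundamental group. So $N$ is a circle.

\begin{step}\label{meridian} The meridian at generic points.\end{step}

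Let $P$ be a box around a generic point $x$. By Step~\ref{polar}, $T_xY=\R^{m'-2}\times C'$ with $C'$ the cone over a circle. Let $\gamma\in K_P$ satisfy $\omega(\gamma)=0$. We can represent $\gamma$ in boxes inside $B_{\lambda_j}(x)$, apply the escape property, and blow up. This gives a loop over $T_xY\setminus T_xZ$ which is contractible over $T_xY$. By Steps~\ref{short} and~\ref{polar}, its winding number around $T_xZ$ is zero. Since $m'>m$, the induction hypothesis shows that it is contractible over $T_xY\setminus T_xZ$. So $\gamma$ is trivial in $G_i$.

The image of $K_P$ in $W_i$ is therefore infinite cyclic, with a unique generator $w$ of positive winding number. Conjugation by $\pi(P\setminus Z)$ preserves $K_P$ and $\omega$, so it fixes $w$. Thus $w$ is a section of $\cW$ over $P\setminus Z$. These sections agree for nested boxes. They define a section $w$ near the regular set of $Z$.

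\begin{step} The section $w$ extends near every point of $Z$.\end{step}

Let $O\subset Z$ be the largest open set near which $w$ extends. Then $w$ is a section over $\sigma^{-1}(O)\setminus Z$. Suppose $\Lambda=Z\setminus O$ is nonempty, and let $x$ be a flat point of $\Lambda$. We use the notation of Step~\ref{polar} and put
\[T'=T_xY,\qquad L'=\R^l\times\{o\},\qquad\Theta=\R^l\times C(N).\]
Since $x$ is not generic, $\dim Z_0\ge1$. The convex set $\Theta$ has codimension $\dim Z_0$ in $T'$.

The blow up of $\sigma^{-1}(\Lambda)$ lies in $\Theta$. Indeed, let $v$ be a limit of points $y\in\sigma^{-1}(\Lambda)$. The points $\sigma(y)$ converge to a point $(e,o)\in L'$, and $|\sigma(y)z|\le|yz|$ for all $z\in Z$. In the limit take $z=(e,z_0)$ with $z_0\in Z_0$ tending to infinity along a ray. It follows that the $T_0$-component of $v$ lies in $C(N)$. Thus, in the blow up, $w$ is a section over $T'\setminus(T_xZ\cup\Theta)$.

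Choose base points in $B_{\lambda_j}(x)$ which converge to a point outside $T_xZ\cup\Theta$. The value of $w$ there is represented by a loop $\delta_j$ over $B_{\lambda_j}(x)\setminus Z$ which is contractible over $B_{\lambda_j}(x)$. To see this, follow the forward flow and then move near the connected set $O\cap B_{\lambda_j}(x)$ to a box.

Some loop $\gamma_j$ over $B_{\lambda_j}(x)\setminus Z$ does not commute with $\delta_j$ in $G_i$. Otherwise (C1) gives a section over $B_{\lambda_j}(x)\setminus Z$. It agrees with $w$ near $O\cap B_{\lambda_j}(x)$ by connectedness, and so $x\in O$.

Apply the escape property to $\gamma_j$ and $\delta_j$, conjugate by the track of the base point, and blow up. We obtain $\gamma,\delta\in\pi(T'\setminus T_xZ)$ such that
\begin{equation}\label{bad}
\delta\text{ represents }w,\qquad\delta\text{ is trivial in }\pi(T'),\qquad\gamma\text{ does not fix }w.
\end{equation}

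\smallskip\noindent{\bf Case 1.} $\dim Z_0\ge2$. By Lemma~\ref{onto} with $A=\Theta$, the section $w$ extends over $T'\setminus T_xZ$. This contradicts \eqref{bad}.

\smallskip\noindent{\bf Case 2.} $Z_0$ is a ray. Let $b$ be its Busemann function on $T'$. Then $\Theta=\{b\ge0\}$. Since $\Theta$ has no interior, it is the maximum set of $b$. All points of $\Theta\setminus L'$ are regular points of $\Theta$. So Section~\ref{maxsets}, applied to $b$, gives boxes $P$ along $\Theta\setminus L'$. The components of the preimage of $P\setminus\Theta$ in the universal covering over $P$ will be called \emph{sheets}.

There are at most two sheets. Suppose there are more. Arbitrarily small boxes have the same groups and components as $P$. So for any $\eta>0$ the deck group is generated by loops shorter than $\eta$, and each orbit of sheets has a member within $\eta$ of the base point. It follows that three distinct sheets come within $3\eta$ of the base point. From a point of each, follow for a fixed small time $t$ a lifted ray along which $b$ decreases at unit rate. A path between different sheets must reach the level $b=0$. Hence the three endpoints have mutual distances at least $2t$, while they are within $t+3\eta$ of the base point. For $\eta\ll t$ this violates Toponogov's theorem.

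The number of sheets is constant along the connected set $\Theta\setminus L'$. Suppose it is one. Then $P\setminus\Theta$ is connected and $\pi(P\setminus\Theta)\to\pi(P)$ is onto. So $w$ extends over $T'\setminus T_xZ$, contradicting \eqref{bad}.

Suppose there are two sheets. The set of sheets defines a double covering over $P$, with a tautological section over $P\setminus\Theta$. Use this section to glue it to the trivial double covering over $T'\setminus\Theta$. The construction is compatible with inclusions of boxes, so we obtain a double covering over $T'\setminus L'$. Since $\dim T_0=3$, it extends over $T'$ by Lemma~\ref{axis} and (C2). Let $\hat T$ be the limit of its total spaces.

The space $\hat T$ contains two copies of $T'\setminus\Theta$. By construction they are joined by arbitrarily short paths near each point of $\Theta\setminus L'$. Hence the two lifts of the ray $Z_0$ have a common origin. The function $\hat b$ which equals $b$ on one copy and $-b$ on the other is $1$-Lipschitz. So the two lifts form a line, and $\hat b$ is its Busemann function. By the splitting theorem
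\[\hat T=\R^{l+1}\times C',\qquad\dim C'=2,\]
and the preimage of $T_xZ$ is $\R^{l+1}\times\{o\}$. For every $t>0$, the pointed space $C'$ is isometric to the level set $\{b=-t\}\subset T_0$ with its intrinsic metric. These level sets are homothetic, so $C'$ is a cone.

The pullback of $\omega$ is nonzero and vanishes on short loops. As in Step~\ref{short}, $C'$ is the cone over a circle and $\omega$ is a nonzero multiple of the winding number. The commutator $[\gamma,\delta]$ is contractible over $T'$. It therefore lifts to a loop which is contractible over $\hat T$ and has winding number zero. By the induction hypothesis for $\hat T$, the commutator is trivial in $\pi(T'\setminus T_xZ)$. This contradicts \eqref{bad}, and so $O=Z$.

\begin{step} Conclusion.\end{step}

Now $w$ is a section of $\cW$ over all of $Y\setminus Z$. In other words, it is a central element of $G_i$ which lies in $W_i$. By Step~\ref{meridian} it generates the image of every $K_P$. So the covering defined by $G_i/\langle w\rangle$ extends near all generic points. By Lemma~\ref{purity} it extends over $Y$. Hence $W_i=\langle w\rangle$. Since $\omega(w)>0$, the theorem follows.
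\end{proof}

\section{The Central Kernel Theorem}\label{sec:main}

Let $M_i$ be closed $n$-manifolds with $\sec\ge-1$ converging to a compact space $X$, which may now have boundary.

\begin{thm}\label{interior}
If a loop in the regular fiber $F_i$ is contractible over $X\setminus\partial X$, then it is central in $\pi_1(F_i)$.
\end{thm}
\begin{proof}
By (A5), every point of $X\setminus E$ has arbitrarily small neighborhoods $B'\subset B$ with the following property. The fundamental group of each regular fiber over $B'$ maps isomorphically onto the image of $\pi(B')\to\pi(B)$. These images form a covering $\cN$ over $X\setminus E$ whose fibers are groups isomorphic to $\pi_1(F_i)$. A loop in $F_i$ acts on the fiber of $\cN$ by conjugation. So it suffices to extend $\cN$ over $X\setminus\partial X$. By Lemma~\ref{purity} we only have to extend it near a generic point $x\in E\setminus\partial X$.

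At such a point $T=T_xX=\R^{m-2}\times C$, where $C$ is the cone over a circle. By (A4), $T_xE$ is a proper extremal subset of $T$, so it is the axis $L$. Suppose $\cN$ does not extend near $x$. By (C2), the escape property and a blow up, we find a loop $\gamma$ over $T\setminus L$ which is contractible over $T$ and acts nontrivially on $\cN$.

Since $T\setminus L$ is aspherical, (A6) shows that the fiber of $\cN$ embeds in $\pi(T\setminus L)$. Under this embedding $\gamma$ acts by conjugation. For any $g\in\pi(T\setminus L)$, the commutator $[\gamma,g]$ is contractible over $T$ and has winding number zero. It is trivial by Theorem~\ref{ind}. So $\gamma$ acts trivially, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{abelian}]
The kernel is central by Theorem~\ref{interior}. The image of the fiber of $\cN$ is normalized by $\pi(X\setminus E)$, and this group maps onto $\pi(X)$ by Lemma~\ref{onto}. So the image is normal. If $\pi_1(M_i)$ is trivial or finite, then the kernel is all of $\pi_1(F_i)$ or has finite index in it, respectively.
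\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
If the curvature is bounded above on one ball, then $F_i$ is an infranilmanifold \cite{Fu}, so $\pi_1(F_i)$ is indeed torsion free.

\emph{a)} Let $p_i$ be a point over a regular point. For small $r$ and $\eps$, the group $\pi_1(F_i)$ is the image of $\pi_1(B_{\eps r}(p_i))\to\pi_1(B_r(p_i))$. By \cite[Theorem 1]{KW} it has a nilpotent subgroup $H$ of index at most $C(n)$. Suppose $g\in H$ has finite order in $\Gamma_i$. By Theorem~\ref{main} a nonzero power of $g$ is central. Roots in a torsion free nilpotent group are unique, so $g$ is central in $H$.

\emph{b)} The center of $\pi_1(F_i)$ has finite index. By Schur's theorem the commutator subgroup is finite, and hence trivial. So $\Gamma_i$ is abelian.

There is $\delta>0$ such that all loops at $p_i$ shorter than $\delta$ lie in $\Gamma_i$. Representatives of distinct cosets of $\Gamma_i$ therefore move a lift of $p_i$ to $\delta$-separated points of the universal cover $\tilde M_i$. By the Diameter Ratio Theorem of \cite{KW}, the diameter of $\tilde M_i$ is bounded in terms of $n$ and the diameter of $M_i$ when $\pi_1(M_i)$ is finite. The Bishop--Gromov inequality now bounds the index.
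\end{proof}

\section*{Final Remarks}

Nontrivial central kernels occur already for the Berger spheres. The next two examples show that neither hypothesis of Theorem~\ref{main} can be dropped.

\begin{example}
Let $H$ be the Heisenberg manifold with fundamental group generated by $x$, $y$ and the central element $z=[x,y]$. Give it the standard almost flat metrics with diameter tending to $0$. The automorphism $(x,y,z)\mapsto(x^{-1},y,z^{-1})$ induces an isometric involution $\iota$ with a fixed point. The Alexandrov spaces $(T^2\times H)/(-1,\iota)$ converge to the sphere $T^2/{\pm1}$ with regular fiber $H$. Over a cone point $x$ becomes homotopic to $x^{-1}$. So the noncentral element $x^2$ lies in the kernel.
\end{example}

\begin{example}
The group $\mathrm{SO}(3)$ acts on $S^4$ with principal orbit $S^3/Q_8$. Cheeger deformations collapse $S^4$ to an interval with nonnegative curvature. The kernel is the whole quaternion group $Q_8$.
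\end{example}

In the second example the failure is only by a bounded finite group.

\begin{problem}
Suppose $\partial X\ne\emptyset$. Is the kernel of $\pi_1(F_i)\to\pi_1(M_i)$ centralized by a subgroup of index at most $C(n)$?
\end{problem}

Our proof does not apply at a boundary point, because there is no winding number there. A positive answer would extend Corollary~\ref{torsion}, up to bounded index, to all limit spaces. For the conjectures of \cite{FY} and \cite{KPT} one would also have to treat fibers whose fundamental groups have large torsion, since in such groups a root of a central element need not be central. For infinite fundamental groups one would further have to control the action of $\pi_1(M_i)$ on the torsion of $\Gamma_i$.

\begin{thebibliography}{MRW}\small
\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).
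\bibitem[BNS]{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Compact manifolds with unbounded nilpotent fundamental groups and positive Ricci curvature}, arXiv:2504.09603.
\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).
\bibitem[Fuj]{Fuj} T. Fujioka, \emph{Application of good coverings to collapsing Alexandrov spaces}, Pacific J. Math. 316 (2022).
\bibitem[Fu]{Fu} K. Fukaya, \emph{Collapsing Riemannian manifolds to ones with lower dimension II}, J. Math. Soc. Japan 41 (1989).
\bibitem[FY]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992).
\bibitem[Kap]{Kap} V. Kapovitch, \emph{Restrictions on collapsing with a lower sectional curvature bound}, Math. Z. 249 (2005).
\bibitem[KPT1]{KPT} V. Kapovitch, A. Petrunin and W. Tuschmann, \emph{Nilpotency, almost nonnegative curvature, and the gradient flow on Alexandrov spaces}, Ann. of Math. 171 (2010).
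\bibitem[KPT2]{KPT2} V. Kapovitch, A. Petrunin and W. Tuschmann, \emph{On the torsion in the center conjecture}, Electron. Res. Announc. Math. Sci. 25 (2018).
\bibitem[KW]{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.
\bibitem[MRW]{MRW} M. Mazur, X. Rong and Y. Wang, \emph{Margulis lemma for compact Lie groups}, Math. Z. 258 (2008).
\bibitem[Per]{Per} G. Perelman, \emph{Collapsing with no proper extremal subsets}, in Comparison Geometry, MSRI Publ. 30 (1997).
\bibitem[PP]{PP} G. Perelman and A. Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. 5 (1994).
\bibitem[Pet1]{Pet0} A. Petrunin, \emph{Parallel transportation for Alexandrov space with curvature bounded below}, Geom. Funct. Anal. 8 (1998).
\bibitem[Pet2]{Pet} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. 11 (2007).
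\bibitem[Ro]{Ro} X. Rong, \emph{On the fundamental groups of manifolds of positive sectional curvature}, Ann. of Math. 143 (1996).
\bibitem[Sh]{Sh} V. Sharafutdinov, \emph{The Pogorelov--Klingenberg theorem for manifolds homeomorphic to $\R^n$}, Siberian Math. J. 18 (1977).
\bibitem[SY]{SY} T. Shioya and T. Yamaguchi, \emph{Collapsing three-manifolds under a lower curvature bound}, J. Differential Geom. 56 (2000).
\bibitem[Wie]{Wie} M. Wiemeler, \emph{Torus actions, almost non-negative curvature and fundamental groups}, arXiv:2608.27249.
\bibitem[Wu]{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987).
\bibitem[Yam1]{Yam} T. Yamaguchi, \emph{Collapsing and pinching under a lower curvature bound}, Ann. of Math. 133 (1991).
\bibitem[Yam2]{Yam4} T. Yamaguchi, \emph{Collapsing 4-manifolds under a lower curvature bound}, arXiv:1205.0323.
\end{thebibliography}
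\end{document}
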